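\documentclass[10pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{op}[thm]{Open Problem}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\DL}{\mathsf{DL}}
\newcommand{\ODL}{\mathsf{ODL}}
\newcommand{\DNF}{\mathsf{DNF}}
\newcommand{\CNF}{\mathsf{CNF}}

\begin{document}

\title{A Short Proof of Shrinkage for Decision Lists and DNF Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rossman proved that the $p$-random restriction shrinks a decision list of size $m$ to expected size at most $m^{\gamma(p)}$, where $\gamma(p)=\log_{2/(1-p)}\big(\frac{1+p}{1-p}\big)$. We give a short proof of this bound and of its counterpart for DNF formulas, using only independence and H\"older's inequality. The encoding argument of the original proof is not needed. We also show that the exponent $\gamma(p)$ is optimal for every $p\in(0,1)$.
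\end{abstract}

\section{Introduction}

Many lower bounds in circuit complexity rest on the fact that a small formula gets much smaller when some of its inputs are fixed at random. The standard experiment is the \emph{$p$-random restriction} $\R_p$, under which the variables independently become $0$, become $1$ or stay free, with probabilities $\frac{1-p}2$, $\frac{1-p}2$ and $p$. Its effect on DeMorgan formulas was first studied by Subbotovskaya \cite{Sub} and was determined by H{\aa}stad \cite{Has98} and Tal \cite{Tal}.

For decision lists and DNF formulas, Rossman \cite[Theorem 3]{Ros} obtained a bound that is nontrivial for all $0<p<1$. Write $\DL(f)$ and $\DNF(f)$ for the least size of a decision list and of a DNF formula for $f$. Let $\DNF_0$ be the variant of $\DNF$ in which both constant functions have size $0$. (Definitions are in Section~\ref{sec:prelims}.) Put
\[
  \gamma(p):=\log_{\frac{2}{1-p}}\Big(\frac{1+p}{1-p}\Big)\quad\text{for }0\le p<1,\qquad \gamma(1):=1 .
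\]

\begin{thm}[Shrinkage of decision lists and DNF formulas]\label{thm:main}
Let $p\in[0,1]$. Every function $f$ on $\{0,1\}^n$, with any set of values, satisfies
\begin{equation}\label{eq:DL}
  \Ex[\ \DL(f\uhr\R_p)\ ]\le \DL(f)^{\gamma(p)} .
\end{equation}
Every Boolean function $f$ also satisfies
\begin{align}
  \Ex[\ \DNF_0(f\uhr\R_p)+1\ ]&\le(\DNF_0(f)+1)^{\gamma(p)},\label{eq:DNFzero}\\
  \Ex[\ \DNF(f\uhr\R_p)\ ]&\le\DNF(f)^{\gamma(p)},\label{eq:DNF}
\end{align}
and the same two inequalities hold for CNF formulas.
\end{thm}

The two DNF statements need a word of explanation. In \cite{Ros}, inequality (\ref{eq:DNFzero}) is printed with $\DNF$ in place of $\DNF_0$, and the constant $1$ has size $1$. Read literally, that version is false: for $f=x_1$ and $p=\sqrt5-2$, the left side is $(1+\sqrt5)/2$ and the right side is $\sqrt2$. The only trouble comes from restrictions that make $f$ identically $1$. Inequality (\ref{eq:DNFzero}) is what the argument of \cite{Ros} establishes, and it is the form used in that paper's application to depth-$2$ formulas, where constants have size $0$. Inequality (\ref{eq:DNF}) shows that one may instead keep the usual convention and drop the ``$+1$''.

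The purpose of this note is a simpler proof of Theorem~\ref{thm:main}, given in full in Section~\ref{sec:proof}. Separately, we show that the exponent cannot be lowered. This settles the first open problem of \cite{Ros} for the measures $\DL$ and $\DNF$; that paper places the best exponent for $\DL$ between $\log_2(1+p)$ and $\gamma(p)$.

\begin{thm}[Optimality of the exponent]\label{thm:tight}
Fix $p\in(0,1)$. For infinitely many $m$ there is a Boolean function $f$ with $\DNF(f)\le m$ and $\DL(f)\le m+1$ such that
\[
  \Ex[\ \DNF_0(f\uhr\R_p)+1\ ]\ \ge\ \Ex[\ \DL(f\uhr\R_p)\ ]\ \ge\ (1/e-o(1))\,m^{\gamma(p)} .
\]
\end{thm}

\subsection{Encoding vs.\ independence}

Lovett, Wu and Zhang \cite{LWZ} call a rule of a decision list \emph{useful} under a restriction if it is the first rule to fire on some remaining input. With an encoding argument in the style of Razborov's proof \cite{Raz} of the Switching Lemma \cite{Has86}, they bound the expected number of useful rules in a list of width $w$ by $(4/(1-p))^w$.

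Rossman's proof, the only earlier proof of (\ref{eq:DL}) that we know, builds on theirs in three steps.
\begin{enumerate}
\item It defines a distribution $\mu$ on the rules from the last useful rule, with the leftover mass assigned to the default rule.
\item It extends each restriction so as to satisfy a useful clause, and tracks how this changes the set of useful rules and the probability of the restriction. It then sums over the preimages of this map, grouped by their free variables.
\item It bounds the width of the $\ell$th clause in terms of $\log(1/\mu_\ell)$ and applies Jensen's inequality under $\mu$.
\end{enumerate}

Our proof starts from the observation that the inputs on which a given rule fires first form a \emph{product set}: one fixed pattern on the variables of the clause, times some set on the other variables. The two probabilities that step~2 compares therefore factor, and can be written down directly. They show that the probabilities $u_\ell$ that the rules are useful satisfy
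\[
  u_1^r+\dots+u_m^r\le1,\qquad\text{where }\ r=1/(1-\gamma(p)),
\]
and H\"older's inequality finishes the proof. No restriction is modified and no preimages are counted. The auxiliary distribution, the width bound and the special treatment of the default rule also disappear.

We retain three ideas from the earlier work. Counting useful rules is due to \cite{LWZ}. Our disjoint events $E_\ell$ are, for $\ell<m$, the events whose probabilities are called $\mu_\ell$ in \cite{Ros}. Concluding by convexity is also from \cite{Ros}.

\subsection{Other related work}

The inequality $\sum_\ell u_\ell^r\le1$ resembles Kraft's inequality for prefix codes, which can likewise be proved by exhibiting disjoint events. The function in Theorem~\ref{thm:tight} is the Tribes function of Ben-Or and Linial \cite{BL}, with the number of tribes tuned to $p$. Tribes already serves in \cite{LWZ} as the guiding example of a DNF formula that resists mild restrictions. None of the results cited in this note is used in our proofs.

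\section{Preliminaries}\label{sec:prelims}

\subsection{Restrictions as subcubes}

A \emph{subcube} of $\{0,1\}^n$ is a product of $n$ sets, each equal to $\{0\}$, $\{1\}$ or $\{0,1\}$. We identify a restriction $\rho$ with the subcube of inputs that agree with it. Then $f\uhr\rho$ is $f$ on this subcube, regarded as a function of the free variables. Two sets \emph{meet} if their intersection is nonempty.

The $n$ factors of $\R_p$ are independent. For a given bit $c$, each factor
\[
  \text{contains $c$ with probability }\ a:=\frac{1+p}2,
  \qquad
  \text{equals $\{c\}$ with probability }\ b:=\frac{1-p}2 .
\]
For $p<1$ we have $0<b\le a<1$, so there is a unique $r\ge1$ with
\begin{equation}\label{eq:r}
  a^r=b,\qquad\text{and then}\qquad 1-\frac1r=\frac{\log(a/b)}{\log(1/b)}=\gamma(p).
\end{equation}

\subsection{Complexity measures}

A \emph{clause} is a conjunction of literals on distinct variables. We identify it with the subcube of inputs that satisfy it, so the empty clause $\top$ is the whole cube.

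\begin{df}[Decision lists]
A \emph{decision list} of size $m$ is a sequence of \emph{rules} $(C_1,v_1),\dots,(C_m,v_m)$, where the $v_\ell$ are arbitrary values and the $C_\ell$ are clauses that cover the cube. Its value at $x$ is $v_\ell$ for the least $\ell$ with $x\in C_\ell$. The least size of a list computing $f$ is $\DL(f)$.
\end{df}

\begin{df}[DNF and CNF size]
For Boolean $f$, let $\DNF(f)$ be the least number of clauses whose union is $f^{-1}(1)$. Let $\DNF_0(f):=0$ if $f\equiv1$, and $\DNF_0(f):=\DNF(f)$ otherwise. Finally, let $\CNF(f):=\DNF(\neg f)$ and $\CNF_0(f):=\DNF_0(\neg f)$.
\end{df}

Appending the rule $(\top,0)$ to a DNF formula gives a decision list, and constant functions have lists of size~$1$. Hence $\DL\le\DNF_0+1$.

\section{Shrinkage of decision lists}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and Theorem~\ref{thm:tight} in Section~\ref{sec:tight}.

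\subsection{The upper bound}\label{sec:proof}

Given any clauses $C_1,\dots,C_m$ with $m\ge1$, let
\[
  A_\ell:=C_\ell\setminus(C_1\cup\dots\cup C_{\ell-1})
\]
be the set of inputs whose first satisfied clause is $C_\ell$. Let $N(\rho)$ be the number of indices $\ell$ such that $\rho$ meets $A_\ell$.

\begin{la}\label{la:main}
$\Ex[\ N(\R_p)\ ]\le m^{\gamma(p)}$.
\end{la}

\begin{proof}
The case $p=1$ is trivial, so let $p<1$. Let $u_\ell$ be the probability that $\R_p$ meets $A_\ell$, and let $E_\ell$ be the event that $\R_p$ meets $A_\ell$ and $\R_p\subseteq C_\ell$. The events $E_1,\dots,E_m$ are disjoint, because a subset of $C_\ell$ misses $A_{\ell+1},\dots,A_m$.

Fix $\ell$, and say that $C_\ell$ sets $w$ variables to the pattern $c\in\{0,1\}^w$. List these variables first. Since $A_\ell\subseteq C_\ell$, we have $A_\ell=\{c\}\times B$ for some set $B$. Split $\R_p=\R'\times\R''$ in the same way, and let $q$ be the probability that $\R''$ meets $B$. As $\R'$ and $\R''$ are independent,
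\[
  u_\ell=\Prob[\ c\in\R'\ ]\cdot q=a^wq
  \qquad\text{and}\qquad
  \Prob[\,E_\ell\,]=\Prob[\ \R'=\{c\}\ ]\cdot q=b^wq .
\]
By (\ref{eq:r}), $u_\ell^r=b^wq^r\le\Prob[\,E_\ell\,]$. Therefore $\sum_\ell u_\ell^r\le1$, and H\"older's inequality gives
\[
  \Ex[\ N(\R_p)\ ]=\sum_{\ell=1}^m u_\ell\le m^{1-1/r}\Big(\sum_{\ell=1}^m u_\ell^r\Big)^{1/r}\le m^{\gamma(p)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a smallest decision list for $f$, with clauses $C_1,\dots,C_m$. Given $\rho$, delete every rule whose set $A_\ell$ misses $\rho$. Each input in $\rho$ keeps its first satisfied rule, and each remaining clause restricts to a clause in the free variables. Thus $\DL(f\uhr\rho)\le N(\rho)$, and Lemma~\ref{la:main} gives (\ref{eq:DL}).

The same deletion, applied to a smallest DNF formula $C_1\vee\dots\vee C_m$ for $f$, shows that $\DNF(f\uhr\rho)\le N(\rho)$. This gives (\ref{eq:DNF}), which is trivial when $m=0$.

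For (\ref{eq:DNFzero}) we may assume $f\not\equiv1$, so that $m=\DNF_0(f)$. Append $C_{m+1}=\top$, and let $N$ now refer to all $m+1$ clauses. If $f\uhr\rho\not\equiv1$, then $\rho$ meets $A_{m+1}=f^{-1}(0)$, so $N(\rho)$ counts one index beyond the clauses kept in the DNF formula. If $f\uhr\rho\equiv1$, then $\DNF_0(f\uhr\rho)=0$ and $N(\rho)\ge1$. In both cases $\DNF_0(f\uhr\rho)+1\le N(\rho)$, and Lemma~\ref{la:main} gives (\ref{eq:DNFzero}). The CNF statements follow by negating $f$.
\end{proof}

\subsection{A matching lower bound}\label{sec:tight}

We first bound the decision list size of a read-once DNF formula from below. Note that restricting a function never increases $\DL$.

\begin{la}\label{la:readonce}
Let $g$ be a disjunction of conjunctions of pairwise disjoint nonempty sets of variables. If $k$ of the conjunctions have at least two variables, then $\DL(g)\ge k+1$.
\end{la}

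\begin{proof}
By setting the one-variable conjunctions to $0$, we may assume that there are none. We use induction on $k$, the case $k=0$ being trivial. For $k\ge1$, let $(C,v)$ be the first rule of a smallest list for $g$, so that $g\equiv v$ on $C$.
\begin{itemize}
\item If $v=1$, consider the point of $C$ whose free variables are all $0$. It satisfies some conjunction, so $C$ requires $x=1$ for a variable $x$ of that conjunction. Set $x=0$.
\item If $v=0$, consider the point of $C$ whose free variables are all $1$. It falsifies the first conjunction, so $C$ requires $x=0$ for a variable $x$ of that conjunction. Set $x=1$, and set another variable of that conjunction to $0$.
\end{itemize}
Either way, we have falsified $C$ and one conjunction, and left the other $k-1$ conjunctions untouched. The remaining $\DL(g)-1$ rules compute the restricted function, so $\DL(g)-1\ge k$ by induction.
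\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $w\to\infty$ and $m:=\lfloor b^{-w}\rfloor$. Let $f$ be the disjunction of $m$ conjunctions, or \emph{tribes}, on disjoint sets of $w$ variables. Then $\DNF(f)\le m$ and $\DL(f)\le m+1$.

Call a tribe \emph{good} under $\rho$ if it is not falsified, it has at least two free variables, and no other tribe becomes identically $1$. If some tribe is good, then no tribe becomes identically $1$, and Lemma~\ref{la:readonce} applies to $f\uhr\rho$. So $\DL(f\uhr\rho)$ is always at least the number of good tribes. Since the tribes are independent under $\R_p$,
\[
  \Ex[\ \DL(f\uhr\R_p)\ ]\ \ge\ m\,\big(a^w-b^w-wp\,b^{w-1}\big)\,(1-b^w)^{m-1}.
\]
Because $b<a$, the middle factor is $(1-o(1))\,a^w$. Because $mb^w\to1$, the last factor tends to $1/e$, and by (\ref{eq:r}) we have $a^w=(b^w)^{1-\gamma(p)}=(1+o(1))\,m^{\gamma(p)-1}$. The right side is therefore $(1/e-o(1))\,m^{\gamma(p)}$. The remaining inequality in the theorem follows from $\DL\le\DNF_0+1$.
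\end{proof}

\section{Open problems}

For fixed $p$, Theorems~\ref{thm:main} and~\ref{thm:tight} determine the worst-case expected size up to a factor of $e+o(1)$.

\begin{op}
For fixed $p\in(0,1)$, find the limit superior, as $m\to\infty$, of
\[
  m^{-\gamma(p)}\sup_{f\,:\,\DL(f)\le m}\Ex[\ \DL(f\uhr\R_p)\ ].
\]
It lies between $1/e$ and $1$.
\end{op}

Lemma~\ref{la:main} relies on each $C_\ell$ being a subcube, so it does not address the following question from \cite{Ros}.

\begin{op}
For $d\ge3$, does every depth-$d$ formula with $m$ leaves shrink under $\R_p$ to expected leaf-size $m^{O(p^{1/(d-1)})}$?
\end{op}

\end{document}
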